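\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,thm-restate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\bd}{\partial}
\newcommand{\rmv}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Boundary twisting of tunnels]{Boundary twisting of unknotting tunnels in fiber surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banks and Rathbun showed that an unknotting tunnel lying in a fiber surface misses its image under the monodromy, apart from twisting around the boundary of the fiber. We determine exactly which twisting occurs in $S^3$. For a knot, the tunnel meets its image at most twice, and this bound is sharp. For a two-component link, one end of the tunnel accounts for at most one intersection, while the other can account for arbitrarily many even when both components are knotted. As an application, we disprove Gabai's conjecture that a fibered knot in $S^3$ with a plumbed Hopf band cannot have fractional Dehn twist coefficient $\frac12$.
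\end{abstract}
\maketitle

\section{Introduction}

Knots that are both fibered and tunnel number one arise naturally in the study of Dehn surgery. A knot in $S^3$ with a lens space surgery is fibered, by work of Ni \cite{Ni}, and the Berge Conjecture would imply that it has tunnel number one. One would therefore like to know how a tunnel and a fibration constrain each other.

Rathbun \cite{Rat} proved that a tunnel $\tau$ of a fibered link can be isotoped into a fiber $F$. Banks and Rathbun \cite{BR} then proved that its image under the monodromy $h$ can be made disjoint from $\tau$, provided that the endpoints may slide around $\bd F$. Their theorem places no bound on the amount of sliding. Hence it does not bound $\rho(\tau)$, the least number of interior intersections of $\tau$ and $h(\tau)$ when the endpoints are held fixed. An arc with $\rho=0$ is called \emph{clean}.

In Section \ref{section:definitions} we record the sliding at the two ends of $\tau$ by odd integers $n_1$ and $n_2$, the \emph{twisting numbers}. The sign of $n_i$ gives the direction in which $h(\tau)$ leaves that end, and
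\[
\rho(\tau)=\frac{|n_1|-1}{2}+\frac{|n_2|-1}{2}.
\]
Our main result lists all the pairs that occur in $S^3$.

\begin{restatable}{Theorem}{TheoremMain}\label{Theorem:Main}
Let $K\subset S^3$ be a tunnel number one, fibered link other than the unknot or a Hopf link. Let $\tau$ be a tunnel lying in a fiber, with twisting numbers ordered so that $|n_1|\geq |n_2|$.
\begin{enumerate}
\item If $K$ is a knot, then $(n_1,n_2)$ is $\pm(1,1)$, $\pm(3,1)$ or $\pm(3,3)$. In particular, $\rho(\tau)\leq 2$.
\item If $K$ has two components, then either $|n_2|=1$, or $|n_2|=3$ and $n_1n_2>0$. In the second case both components are knotted.
\item Every pair allowed by \textup{(1)} is realized by a knot in $S^3$, and every pair of odd integers allowed by \textup{(2)} is realized by a two-component link in $S^3$.
\end{enumerate}
\end{restatable}

In \cite[Section 4]{BR}, Banks and Rathbun give links with unclean tunnels, suggested by Baker and by Ishihara. Each has an unknotted component. They propose that tunnels of fibered knots in $S^3$ are always clean, and that a two-component link with an unclean tunnel always has an unknotted component. Theorem \ref{Theorem:Main} shows that both statements fail, and gives their sharp replacements.

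The same section of \cite{BR} discusses a conjecture of Gabai (see \cite{Gab}, \cite{KR}): if the fiber of a knot in $S^3$ has a plumbed Hopf band, then the fractional Dehn twist coefficient is not $\frac12$. The links in Theorem \ref{Theorem:Main} lead to counterexamples. We know of no earlier ones.

\begin{restatable}{Theorem}{TheoremGabai}\label{Theorem:Gabai}
There are infinitely many tunnel number one, fibered knots in $S^3$ whose fiber has a plumbed Hopf band and whose monodromy has fractional Dehn twist coefficient $\frac12$.
\end{restatable}

Besides \cite{BR}, whose main result we use, the closest earlier work is Johnson's study of closed surface bundles with genus two Heegaard splittings \cite{Joh}. Baker, Johnson and Klodginski \cite{BJK} treated tunnel number one, genus one fibered knots in lens spaces. The idea of examining an outermost piece of a meridian disk cut along the fiber is taken from \cite{Joh} and \cite{BR}, and the induction in Section \ref{section:constructing} runs Johnson's induction on almost bundles in reverse. The arguments of \cite{Joh} and \cite{BR} are unaffected by twisting the monodromy around $\bd F$. To detect that twisting, we compare disks on the two sides of the Heegaard surface.

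The paper is arranged as follows. Section \ref{section:definitions} contains definitions and background. Section \ref{section:analyzing} proves parts (1) and (2) of Theorem \ref{Theorem:Main}, by an argument that applies whenever the Heegaard splitting is reducible. Section \ref{section:constructing} proves part (3), and Section \ref{section:application} proves Theorem \ref{Theorem:Gabai}.

\section{Definitions and Background}\label{section:definitions}

Let $Y$ be a closed, orientable $3$-manifold. We write $M|S$ for $M$ cut along $S$.

\begin{Definition}
Let $F\subset Y$ be a compact, connected, oriented surface with boundary $K$ and bicollar $F\times[-1,1]$. Let $H$ be the closure of the complement of the bicollar. The link $K$ is \emph{fibered}, with \emph{fiber} $F$, if the product structure on $K\times[-1,1]$ extends to a product structure $H\cong F\times I$. The \emph{monodromy} $h\colon F\to F$ is defined by requiring that the $I$-fiber of $H$ starting at $(y,-1)$ ends at $(h(y),1)$.
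\end{Definition}

The monodromy is the identity on $\bd F$, and is well defined up to isotopy fixing $\bd F$. An isotopy that may move points along $\bd F$ is called \emph{free}.

\begin{Definition}
A properly embedded arc $\tau\subset F$ is a \emph{tunnel} if the exterior $W$ of a regular neighborhood $V$ of $K\cup\tau$ is a genus two handlebody. The Heegaard splitting $Y=V\cup W$ is \emph{reducible} if some essential curve in $\bd V$ bounds a disk in each of $V$ and $W$.
\end{Definition}

If there is a tunnel, then either $K$ is a knot, or $K$ has two components and $\tau$ joins them. We assume from now on that $\chi(F)<0$. In $S^3$ this excludes only the unknot and the Hopf links.

\begin{Theorem}[{\cite[Proposition 3.1]{BR}}]\label{Theorem:BR}
If $\tau\subset F$ is a tunnel, then $h$ is freely isotopic to a homeomorphism $g$ such that $\beta=g(\tau)$ is disjoint from $\tau$.
\end{Theorem}

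We fix $g$, $\beta$ and the isotopy. The next observation appears in \cite{Joh}.

\begin{Lemma}\label{Lemma:NotFixed}
The arcs $\tau$ and $\beta$ are not freely isotopic. In particular, they are essential.
\end{Lemma}
\begin{proof}
Otherwise $h$ is freely isotopic to a map preserving $\tau$, and $\tau\times I$ gives a disk in $W$. Cutting $W$ along this disk leaves a bundle over the circle with fiber $F|\tau$. Its components are handlebodies of Euler characteristic zero, so they are solid tori. Hence $F|\tau$ is a union of disks, contrary to $\chi(F)<0$.
\end{proof}

Let $x$ be an endpoint of an essential arc $\alpha\subset F$. Let $\ell$ be a boundary line of the universal cover of $F$ containing a lift of $x$. Identify $\ell$ with $\RR$, respecting the boundary orientation, so that the lifts of endpoints of $\alpha$ are the integers and $0$ is a lift of $x$. The lift of $\alpha$ starting at $j$ ends on another boundary line, which we call $\ell_j$. The boundary lines other than $\ell$ are linearly ordered by their positions around the cover, and we choose the direction of the order so that $\ell_j<\ell_{j+1}$. The lift $\wt h$ of $h$ that fixes $\ell$ pointwise preserves this order.

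\begin{Definition}
Take $\alpha$ to be a tunnel $\tau$. By Lemma \ref{Lemma:NotFixed} there is an integer $m$ with $\ell_m<\wt h(\ell_0)<\ell_{m+1}$. The \emph{twisting number} of $\tau$ at $x$ is $2m+1$.
\end{Definition}

The twisting numbers depend only on $h$ and the free isotopy class of $\tau$. The isotopy from $h$ to $g$ lifts to one from $\wt h$ to a map $\wt g$. Since $\beta$ misses $\tau$, the integer $m$ is also characterized by $m<\wt g(0)<m+1$.

Following \cite{BIRS}, put $h(\tau)$ in minimal position with $\tau$ by an isotopy fixing its endpoints. Then $\rho(\tau)$ is the number of interior intersections, and $\tau$ is \emph{alternating} if $h(\tau)$ leaves the two endpoints on opposite sides of $\tau$.

\begin{Lemma}\label{Lemma:Basic}
Let $n_1,n_2$ be the twisting numbers of a tunnel $\tau$.
\begin{enumerate}
\item We have $\rho(\tau)=\frac12(|n_1|+|n_2|)-1$, and $\tau$ is alternating if and only if $n_1n_2>0$.
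\item If $K$ is a knot then $|n_1-n_2|\leq2$, and $n_1=n_2$ if and only if the endpoints of $\beta$ interleave with those of $\tau$.
\item Reversing the orientation of $F$, or replacing $h$ by $h^{-1}$, negates the unordered pair $\set{n_1,n_2}$.
\item If $K$ has two components, composing $h$ with a Dehn twist parallel to one of them changes the twisting number there by $\pm2$, and leaves the other unchanged.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We can represent $h(\tau)$ by an arc that agrees with $\beta$ outside a collar of $\bd F$, and spirals monotonically in the collar. The spiral at the $i$th end turns in the direction given by the sign of $n_i$, and crosses $\tau$ exactly $(|n_i|-1)/2$ times. A lift of this arc crosses no lift of $\tau$ twice, because no lift of $\tau$ joins the same two boundary lines as it does. So the arc is in minimal position with $\tau$. The positive direction of $\bd F$ points to opposite sides of $\tau$ at its two ends, which gives the second claim.

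(2) This follows from $\wt g(0)<\wt g(1)<\wt g(0)+2$.

(3) The claim about orientation is immediate. If $K$ has two components, or $n_1=n_2$, then $\wt g(j)\in(j+m,j+m+1)$ for all $j$. Hence $\wt g^{-1}(j)\in(j-m-1,j-m)$, as required. Otherwise we may assume that $(n_1,n_2)=(2m+1,2m-1)$, so that $\wt g(0),\wt g(1)\in(m,m+1)$. Then $\wt g^{-1}(m-1)$ and $\wt g^{-1}(m)$ lie in $(-1,0)$, giving twisting numbers $-n_2$ and $-n_1$.

(4) The lifted twist sends each $\ell_j$ to $\ell_{j\pm1}$ if $\ell$ covers the given component, and preserves every boundary line otherwise.
\end{proof}

Suppose $\bd F$ is connected, and write $c(h)$ for the \emph{fractional Dehn twist coefficient} of $h$. We need only the following facts, for which see \cite{KR}.
\begin{itemize}
\item If $h$ moves some arc to the right at its initial point then $c(h)\geq0$, and if it moves some arc to the left then $c(h)\leq0$.
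\item If $T$ is the right-handed boundary twist, then $c(T^jh^k)=j+kc(h)$.
\item For a fibered knot in $S^3$ we have $|c(h)|\leq\frac12$ (see also \cite{Gab}). The trefoils have $|c(h)|=\frac16$, and the figure-eight knot has $c(h)=0$.
\end{itemize}

\begin{Lemma}\label{Lemma:HalfTwist}
Suppose $\bd F$ is connected, and the lines $\ell_j$ associated to some essential arc $\alpha$ satisfy $\wt h(\ell_j)>\ell_{j+1}$ for all $j$. Then $|c(h)|\geq\frac12$. In particular, $|c(h)|\geq\frac12$ if a tunnel has $n_1=n_2$ and $|n_1|\geq3$.
\end{Lemma}
\begin{proof}
Choose $\varepsilon=\pm1$ so that the lift of $T^\varepsilon$ sends $\ell_0$ to $\ell_2$. Since $\wt h^2(\ell_0)>\wt h(\ell_1)>\ell_2$, the map $T^{-\varepsilon}h^2$ moves $\alpha$ to the same side as $T^\varepsilon$ does. Thus $\varepsilon(2c(h)-\varepsilon)\geq0$. For the last claim, orient $F$ so that $n_1>0$.
\end{proof}

\section{Analyzing the Twisting of a Tunnel}\label{section:analyzing}

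Most of this section is devoted to the following proposition, from which the first two parts of Theorem \ref{Theorem:Main} follow quickly.

\begin{Proposition}\label{Proposition:Bound}
Let $K\subset Y$ be a fibered link whose fiber has $\chi(F)\leq-2$. Let $\tau\subset F$ be a tunnel with twisting numbers $n_1,n_2$, and suppose that the associated Heegaard splitting is reducible.
\begin{enumerate}
\item If $K$ is a knot, then $|n_1+n_2|\in\set{2,4,6}$.
\item If $K$ has two components and $|n_1|,|n_2|\geq3$, then $n_1n_2>0$ and $\min(|n_1|,|n_2|)=3$.
\item If $K$ has two components and the exterior of one of them is a solid torus, then the twisting number at the other is $\pm1$.
\end{enumerate}
\end{Proposition}

We will show that the boundary of every essential disk in $W$ contains an arc that records the twisting numbers. When these are too large, such a curve cannot be null-homotopic in $V$.

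\subsection{Coordinates on the Heegaard Surface}\label{subsection:coordinates}

Let $P$ be a thin regular neighborhood of $\bd F\cup\tau$ in $F$. This is a pair of pants. Let $F'$ be the closure of $F\rmv P$, and let $C=P\cap F'$. We may take $V=P\times[-1,1]$. Then $K$ and $C$ lie in $\Sigma=\bd V$, the surface $F'$ is properly embedded in $W$, and $W|F'=H$. Write $P_\pm$, $F'_\pm$ and $C_\pm$ for the copies of $P$, $F'$ and $C$ at height $\pm1$. Set
\[
Z=\Sigma|C=P_+\cup(K\times[-1,1])\cup P_- ,
\]
so that $\bd H=F'_+\cup Z\cup F'_-$.

Name the components of $\bd P$ so that $K=\bd_3$ if $K$ is a knot, and $K=\bd_1\cup\bd_2$ otherwise. Choose three disjoint arcs in $P$, the \emph{seams}: $e_1$ from $\bd_1$ to $\bd_3$, $e_2$ from $\bd_2$ to $\bd_3$, and $e_3$ from $\bd_1$ to $\bd_2$. Identify each $\bd_i$, oriented as the boundary of $P$, with $\RR/2\ZZ$ as follows. For $i=1,2$, the seam $e_3$ meets $\bd_i$ at $0$ and $e_i$ meets it at $1$. The seams $e_1$ and $e_2$ meet $\bd_3$ at $0$ and $1$ respectively.

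If $K$ has two components, we take $\tau=e_3$, and $n_i$ is the twisting number on $\bd_i$. If $K$ is a knot, we take $\tau$ to miss $e_1\cup e_2$ and to end at $\frac12$ and $\frac32$, with twisting numbers $n_1$ and $n_2$ respectively.

The disks $M_i=e_i\times[-1,1]$, for $i=1,2$, cut $V$ into a ball. Let $r$ be the reflection of $P$ that fixes the seams. Then $\iota(y,t)=(r(y),-t)$ is an involution of $\Sigma$ with six fixed points, so it is the hyperelliptic involution. It therefore preserves every simple closed curve up to isotopy \cite{HS}. Consequently, if a curve $\gamma$ meets $C$ minimally, the set of isotopy classes of arcs of $\gamma\cap Z$ is invariant under $\iota$.

\begin{Definition}
A curve in $\Sigma$ or an arc in $Z$ is in \emph{standard position} if it meets $P_\pm$ in nearby parallel copies of the seams or of $\tau$, and meets the annuli $\bd_i\times[-1,1]$ in spanning arcs. These spanning arcs are its \emph{strands} on $\bd_i$. We denote a strand by $(u,v)$ if it lifts to an arc from $(u,-1)$ to $(v,1)$ in $\RR\times[-1,1]$, where $u$ and $v$ are rounded to the nearby endpoints of the seams or of $\tau$. The pair is defined up to adding multiples of $(2,2)$. The \emph{displacement} of the strand is $v-u$.
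\end{Definition}

Disjoint strands $(u,v)$ and $(u',v')$ on the same $\bd_i$ satisfy
\begin{equation}\label{equation:disjoint}
u<u'\quad\Longrightarrow\quad v\leq v'.
\end{equation}
An arc in standard position forms no bigon with $K$. So if strands of two such arcs violate \eqref{equation:disjoint}, the arcs have lifts with linked ends in the universal cover of $Z$. Thus \eqref{equation:disjoint} also holds for arcs that are only disjoint up to isotopy.

\subsection{Compressing Arcs}

The product structure on $H$, adjusted by the isotopy from $h$ to $g$, gives a projection $\pi\colon H\to F$ with $\pi(y,1)=y$ and $\pi(y,-1)=g(y)$. In the universal cover of a component of $K\times[-1,1]$, the fiber of $\pi$ starting at $(u,-1)$ ends at $(\wt g(u),1)$.

Let $\omega_+\subset Z$ be the union of $\tau\times\set{-1}$, the two fibers of $\pi$ through its endpoints, and the two short arcs $(\beta\cap P)\times\set{1}$. Its endpoints lie on $C_+$. Exchanging the two sides of $F$, and $g$ with $g^{-1}$, defines an arc $\omega_-$ with endpoints on $C_-$. Slide the short arcs, in the complement of $\tau$, onto $e_1$ or $e_2$. This puts $\omega_\pm$ in standard position, and the strands can be read off from the twisting numbers.
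\begin{itemize}
\item If $K$ has two components, then for $i=1,2$ the strand of $\omega_+$ on $\bd_i$ is $(0,n_i)$ and that of $\omega_-$ is $(-n_i,0)$. In particular, $\iota(\omega_+)=\omega_-$.
\item If $K$ is a knot, the strands of $\omega_+$ are $\left(\frac12,\frac{1+n_1}2\right)$ and $\left(\frac32,\frac{3+n_2}2\right)$.
\end{itemize}

\begin{Definition}
An essential arc in $Z$ is a \emph{$\pm$--compressing arc} if its endpoints lie on $C_\pm$ and it is homotopic in $H$, fixing its endpoints, into $F'_\pm$.
\end{Definition}

The next two lemmas assume that $\chi(F)\leq-2$, but do not use reducibility.

\begin{Lemma}\label{Lemma:CompressingArcs}
The surface $Z$ is $\pi_1$-injective in $H$. Every $\pm$--compressing arc is isotopic in $Z$ to one of the following:
\begin{enumerate}
\item the arc $\omega_\pm$;
\item the frontier of a regular neighborhood of the union of $\omega_\pm$ with one component of $C_\pm$. This occurs only if $\omega_\pm$ joins two distinct components of $C_\pm$.
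\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Q\subset F$ be a regular neighborhood of $\bd F\cup\tau\cup\beta$ containing $\pi(Z)$. The surface $Z$ deformation retracts to $(K\times[-1,1])\cup(\tau\times\set{\pm1})$, which $\pi$ collapses onto $\bd F\cup\tau\cup\beta$. So $\pi\colon Z\to Q$ is a homotopy equivalence.

We claim that no component of $F\rmv Q$ is a disk. If $K$ is a knot and the endpoints of $\tau$ and $\beta$ interleave, then $Q$ is a twice-punctured torus, and such a disk would give $\chi(F)=-1$. In every other case, each curve of $\bd Q\rmv\bd F$ runs at most once along each of $\tau$ and $\beta$, so such a disk would contradict Lemma \ref{Lemma:NotFixed}. Hence $Q$ is $\pi_1$-injective in $F$, and $Z$ is $\pi_1$-injective in $H$.

By symmetry it suffices to consider a $+$--compressing arc $\alpha$. Lift $\pi(\alpha)$ to the universal cover of $F$. The lift lies in a simply connected component $\wt Q$ of the preimage of $Q$. Because $\pi(\alpha)$ is homotopic into $F'$, no lift of $\tau$ separates its endpoints. Each lift of $\tau$ in $\wt Q$ separates $\wt Q$, so the endpoints can be joined in $\wt Q$ by a path missing all lifts of $\tau$. That is, $\pi(\alpha)$ is homotopic \emph{within $Q$} into $Q\rmv\tau$.

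Now $Q\rmv\tau$ deformation retracts to the graph $C\cup(\beta\cap F')$. Up to a homotopy fixing $C_+$, the map $\pi$ carries $C_+\cup\omega_+$ homeomorphically onto this graph. Therefore $\alpha$ is homotopic in $Z$ into a regular neighborhood of $C_+\cup\omega_+$, and so is isotopic into it. The component of this neighborhood containing $\omega_+$ is a pair of pants, and any other component is a collar. The lemma follows from the classification of arcs in a pair of pants.
\end{proof}

\begin{Lemma}\label{Lemma:DisksContainArcs}
Let $\gamma\subset\Sigma$ be an essential curve that bounds a disk $D\subset W$ and meets $C$ minimally. Then some arc of $\gamma\cap Z$ is a compressing arc.
\end{Lemma}
\begin{proof}
Since $F'$ is incompressible, we may assume that $D\cap F'$ contains no closed curves. It is non-empty because $Z$ is $\pi_1$-injective in $H$. An outermost arc of $D\cap F'$ cuts off a disk in $H$, whose boundary consists of an arc in $F'_\pm$ and an arc of $\gamma\cap Z$. The latter is essential in $Z$ by minimality.
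\end{proof}

For the next two subsections, let $\gamma$ be an essential curve that bounds disks in both $V$ and $W$, isotoped to meet $C$ minimally.

\subsection{Knots}

Suppose $K$ is a knot, so that $Z$ is a four-holed sphere. We use the coordinates familiar from two-bridge knots. Shrink the boundary circles to punctures, and identify $Z$ with the quotient of $\RR^2\rmv\ZZ^2$ by the group generated by half-turns about lattice points. We arrange that $K$ is the line $y=\frac12$, with coordinate $x$. The arcs $\bd M_1\cap Z$ and $\bd M_2\cap Z$ lift to the vertical lines with $x$ even and $x$ odd respectively. A lattice point $(x,y)$ represents a copy of $\bd_1$ or $\bd_2$ according as $x$ is even or odd. It lies in $C_-$ or $C_+$ according as $y$ is even or odd. The involution $\iota$ is $(x,y)\mapsto(-x,1-y)$.

Every essential arc in $Z$ is one of two kinds. A \emph{segment} is the image of a straight segment between lattice points with no lattice point in its interior. A \emph{loop} runs along a segment, around the puncture at its far end, and back; we say it \emph{encloses} that puncture. Each segment or loop has a slope, which $\iota$ preserves.

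The arc $\omega_+$ lifts to the broken line with vertices
\[
\left(\tfrac{1-n_2}2,-1\right),\qquad\left(\tfrac12,0\right),\qquad\left(\tfrac{1+n_1}2,1\right).
\]
If $n_1=n_2$, this is a segment of slope $2/n_1$. Otherwise $|n_1-n_2|=2$, and it is a loop of slope $1/m$, where $m=(n_1+n_2)/4$ is an integer. In both cases the slope is $\sigma=4/(n_1+n_2)$.

By Lemma \ref{Lemma:Basic}(3), we may exchange the sides of $F$ and reverse its orientation. So by Lemma \ref{Lemma:DisksContainArcs} we may assume that $\gamma\cap Z$ contains a $+$--compressing arc, and that $n_1+n_2\geq0$. By Lemma \ref{Lemma:CompressingArcs}, this arc has slope $\sigma$, and it is a loop if $n_1\neq n_2$.

\begin{Lemma}\label{Lemma:Odd}
If $n_1\neq n_2$ then $m$ is odd. In particular, $n_1+n_2\neq0$.
\end{Lemma}
\begin{proof}
If $m$ is even, the loop is based at one copy of some $\bd_i$ and encloses the other. Every arc of $\gamma\cap Z$ with one end at the enclosed puncture has its other end at the base. So $\gamma\cap Z$ has more endpoints on one copy of $\bd_i$ than on the other, which is impossible.
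\end{proof}

\begin{Lemma}\label{Lemma:Slopes}
If $n_1+n_2>6$, then every arc of $\gamma\cap Z$ has slope strictly between $0$ and $1$.
\end{Lemma}
\begin{proof}
Either $\sigma=2/n_1$ with $n_1\geq5$ odd, or $\sigma=1/m$ with $m\geq3$ odd. The denominator is odd, so each of the two segments of slope $\sigma$ joins a copy of $\bd_1$ to a copy of $\bd_2$, and $\iota$ exchanges them. Thus $\gamma\cap Z$ contains both segments, or a loop around each.

Let $\alpha$ be an arc of $\gamma\cap Z$ whose slope is not $\sigma$. Then $\alpha$ misses both segments. It therefore lifts to an arc crossing the strip between two consecutive lattice lines of slope $\sigma$. So $\alpha$ is a segment, with primitive direction $(x,y)$ say, where $y\geq0$.

If $\sigma=2/n_1$, then $|2x-n_1y|=1$. So $y$ is odd and $x\geq(5y-1)/2>y$. If $\sigma=1/m$, then $|x-my|=1$. In this case $\gamma\cap Z$ contains two loops, and $\alpha$ lies outside them, so it joins their base punctures. These are exchanged by $\iota$, so $x$ is even. Hence $y$ is odd and $x\geq3y-1>y$.
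\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition:Bound}(1)]
By Lemma \ref{Lemma:Odd}, it suffices to rule out $n_1+n_2>6$. Assume this inequality holds. The group $\pi_1(V)$ is free on generators $a$ and $b$ dual to $M_1$ and $M_2$. We co-orient the disks so that a vertical unit edge $\set{x}\times(y,y+1)$ is crossed positively from left to right when $y$ is even, and from right to left when $y$ is odd. This rule is invariant under the half-turns.

By Lemma \ref{Lemma:Slopes}, each arc of $\gamma\cap Z$ has a lift along which $x$ is monotone and changes by at least $2$. It therefore spells a non-empty word whose letters alternate between $a^{\pm1}$ and $b^{\pm1}$. Lift an arc leaving $(x,y)$ so that it travels to the right. Its first crossing has height between $y$ and $y+1$. So an arc leaving $\bd_1$ begins with $b$ if it leaves from $C_-$, and with $b^{-1}$ if it leaves from $C_+$.

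When $\gamma$ crosses $\bd_1\times[-1,1]$, it arrives at one copy of $\bd_1$ and leaves from the other, and in between it does not meet $M_2$. At this junction the word of $\gamma$ therefore reads $b^\varepsilon a^jb^\varepsilon$, with $\varepsilon=\pm1$ and $j\in\ZZ$. Similarly, at a crossing of $\bd_2$ it reads $a^\varepsilon b^ja^\varepsilon$. No cancellation occurs, even if $j=0$. Thus $\gamma$ is represented by a non-empty cyclically reduced word, although it bounds a disk in $V$. This is a contradiction.
\end{proof}

\subsection{Two-Component Links}\label{subsection:links}

Now suppose $K=\bd_1\cup\bd_2$. Since $C$ is connected, Lemmas \ref{Lemma:CompressingArcs} and \ref{Lemma:DisksContainArcs} show that $\gamma\cap Z$ contains $\omega_+$ or $\omega_-$. These are exchanged by $\iota$, so it contains both.

\begin{Lemma}\label{Lemma:Displacements}
The curve $\gamma$ can be put in standard position so that the following hold.
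\begin{enumerate}
\item For $i=1,2$, every displacement on $\bd_i$ lies in $[n_i-1,n_i+1]$.
\item There is a sign $\eta=\pm1$ such that every displacement $d$ on $\bd_3$ satisfies $\eta d\geq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\omega_\pm$ in standard position, and then remove any bigons between $\gamma$ and $K$. Together, $\omega_+$ and $\omega_-$ contain all three seams of each of $P_+$ and $P_-$. So every arc of $\gamma\cap P_\pm$ is parallel to a seam, and we may put $\gamma$ in standard position. For $i=1,2$, the strands of $\omega_\pm$ on $\bd_i$ lift to $(u,u+n_i)$ for every integer $u$. Hence (1) follows from \eqref{equation:disjoint}.

The number of copies of each seam in $P_\pm$ is determined by the numbers $|\gamma\cap\bd_i|$, and so is the same in $P_+$ as in $P_-$. We may therefore place the upper endpoints on $\bd_3\times[-1,1]$ directly above the lower ones. The strands, being disjoint, all shift these points by the same number of places. This gives (2).
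\end{proof}

We next explain how to read the element of $\pi_1(V)$ given by a curve in standard position. Project $V$ to $P$, and retract $P$ onto the graph $\bd_1\cup e_3\cup\bd_2$, collapsing $e_1$ and $e_2$ to points. The curve becomes a closed path in the graph. Call a subpath between consecutive traversals of $e_3$ a \emph{syllable}. The syllables lie alternately on $\bd_1$ and $\bd_2$, and each has an even signed \emph{length}. A syllable of length $2j$ represents $a^j$ or $b^j$, where $a$ and $b$ are the free generators given by $\bd_1$ and $\bd_2$.

A strand with displacement $d$ moves a distance $d$ along its circle when traversed upwards, and $-d$ when traversed downwards. A positive unit arc of $\bd_3$ between seams retracts to a path that moves $-1$ along one of $\bd_1$ and $\bd_2$, crosses $e_3$, and moves $-1$ along the other.

\begin{proof}[Proof of Proposition \ref{Proposition:Bound}(2)]
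Delete from $\gamma$ its arcs parallel to $e_3$, of which there are at least two. Call the remaining pieces \emph{blocks}. Each syllable comes from a single block. The strands of a block lie alternately on $\bd_1\cup\bd_2$ and on $\bd_3$, beginning and ending with the former. So its strands on $\bd_1\cup\bd_2$ are all traversed in the same direction. Set $\varepsilon=1$ for the block if this direction is upwards, and $\varepsilon=-1$ otherwise.

Consider a strand of the block on $\bd_3$, with displacement $d$. If $d=0$, it contributes nothing to the path. Otherwise it contributes $|d|$ traversals of $e_3$, separated by syllables of length $2\varepsilon\eta$, and it adds $\varepsilon\eta$ to the syllables before and after these. Hence each syllable on $\bd_i$ has length
\begin{equation}\label{equation:syllable}
2\varepsilon\eta\qquad\text{or}\qquad\varepsilon(d_1+\dots+d_s+j\eta).
\end{equation}
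Here $s\geq1$, each $d_l$ is a displacement on $\bd_i$, and $j\in\set{0,1,2}$ is the number of ends of the syllable that are not ends of the block.

Since $|n_i|\geq3$, Lemma \ref{Lemma:Displacements} shows that each $d_l$ has the sign of $n_i$, and that $|d_l|\geq|n_i|-1\geq2$. So a syllable on $\bd_i$ can have length zero only if $|n_i|=3$, $\eta n_i<0$ and $j=2$. Some syllable has length zero, because $\gamma$ is trivial in $\pi_1(V)$. Thus $\min(|n_1|,|n_2|)=3$.

Suppose that $n_1n_2<0$. Without loss of generality, $\eta n_1>0$. By \eqref{equation:syllable}, every syllable on $\bd_1$ then has non-zero length, of sign $\varepsilon\eta$. A syllable of length zero on $\bd_2$ has $j=2$. Its two neighbors therefore lie in the same block, and their lengths have the same sign. Deleting the syllables of length zero and combining their neighbors leaves a non-empty cyclically reduced word, a contradiction.
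\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition:Bound}(3)]
Suppose the exterior of $\bd_1$ is a solid torus. Since $V|M_2$ is a solid torus with core isotopic to $\bd_1$, this exterior is obtained from $W$ by adding a $2$-handle along $\bd M_2$. The Handle Addition Lemma \cite{Jac} says that adding a $2$-handle to a handlebody, along a curve whose complement in the boundary is incompressible, gives a manifold with incompressible boundary. So some essential disk in $W$ misses $\bd M_2$. By Lemmas \ref{Lemma:CompressingArcs} and \ref{Lemma:DisksContainArcs}, the arc $\bd M_2\cap Z$ can be isotoped off $\omega_+$ or $\omega_-$. It is invariant under $\iota$, so it can be isotoped off $\omega_+$. Its strand on $\bd_2$ is $(1,1)$, equivalently $(-1,-1)$. Comparing this with $(0,n_2)$ by \eqref{equation:disjoint} gives $-1\leq n_2\leq1$.
\end{proof}

\TheoremMain*

\begin{proof}[Proof of parts (1) and (2)]
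Every genus two Heegaard splitting of $S^3$ is reducible \cite{Wal}. If $\chi(F)\leq-2$, the result follows from Proposition \ref{Proposition:Bound} and Lemma \ref{Lemma:Basic}(2).

Otherwise $F$ is a once-punctured torus, so $K$ is a trefoil or the figure-eight knot (see \cite{BZ}). Two disjoint, non-parallel, essential arcs in $F$ have interleaved endpoints, so $n_1=n_2$. As $|c(h)|<\frac12$, Lemma \ref{Lemma:HalfTwist} gives $|n_1|=1$.
\end{proof}

\section{Constructing Unclean Tunnels}\label{section:constructing}

To prove part (3) of Theorem \ref{Theorem:Main} we work in the opposite direction. We start from an abstract handlebody $V=P\times[-1,1]$, with the coordinates of Section \ref{subsection:coordinates}, and build $W$ and $F$ around it. We take $K$ to be either $\bd_3$ or $\bd_1\cup\bd_2$, and this choice determines $C$, $Z$ and $\tau$.

\begin{Definition}
For positive integers $w_1,w_2,\theta$, define a multicurve $\Gamma(w_1,w_2;\theta)$ in $\Sigma$ as follows. Take $w_1$ parallel copies of $e_1$ and $w_2$ parallel copies of $e_2$ in $P$, and place these arcs in both $P_+$ and $P_-$. On $\bd_1$ and $\bd_2$, join each lower endpoint to the upper endpoint $\theta$ places ahead of it. On $\bd_3$, join each lower endpoint to the upper endpoint $\theta$ places behind it. Places are counted in the universal cover of $\bd_i$.
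\end{Definition}

\begin{Proposition}\label{Proposition:Construction}
Suppose that $\Gamma=\Gamma(w_1,w_2;\theta)$ has exactly three components $E_1,E_2,E_3$, meeting $\bd_3$ in $p$, $q$ and $p+q$ points, where $p<q$ are coprime. Suppose also that $E_1$ and $E_2$ bound disks in $V$. Then, for either choice of $K$, there is an embedding of $V$ in $S^3$ with the following properties.
\begin{enumerate}
\item The link $K$ is fibered, with a fiber $F$ such that $F\cap V=P\times\set0$.
\item The arc $\tau$ is a tunnel.
\item The arc $\omega_+$ can be isotoped in $Z$ to miss $\Gamma$.
\end{enumerate}
Moreover, $-\chi(F)$ can be taken arbitrarily large.
\end{Proposition}

The proof occupies the next two subsections.

\subsection{A Sequence of Level Curves}

Orient $\Gamma$ so that it runs from $C$ to $K$ in $P_+$, and from $K$ to $C$ in $P_-$. The algebraic intersection numbers of $E_1,E_2,E_3$ with $C$ are then $p$, $q$ and $p+q$. So these curves are non-separating and pairwise non-parallel. They cut $\Sigma$ into two pairs of pants, each bounded by all three curves, and $E_3$ is homologous to $E_1+E_2$.

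Choose a Morse map $f\colon\Sigma\to\RR/\ZZ$ that has positive derivative along $\Gamma$, with $f^{-1}(-\frac14)=C$ and $f^{-1}(\frac14)=K$. We take its only critical points to be a saddle $x_1\in P_-$ with value $\frac12$ and a saddle $x_2\in P_+$ with value $0$. By the Poincar\'e--Hopf theorem, each component of $\Sigma|\Gamma$ contains exactly one saddle. Let $\Pi_i$ be the component containing $x_i$.

Take a thin collar of $\Gamma$, foliated by circles along which $f$ has positive derivative. Let $\lambda\colon\Sigma\to[0,1]$ be smooth and constant on each of these circles, with $\lambda=1$ on the rest of $\Pi_1$ and $\lambda=0$ on the rest of $\Pi_2$. For $t\in\RR$, set
\[
f_t=f+\left(t-\tfrac12\right)\lambda .
\]
The only critical points of $f_t$ are $x_1$ and $x_2$, with values $t$ and $0$.

For $j\in\ZZ$, let $C_j=f_j^{-1}(\frac12)$, co-oriented in the direction of increasing $f_j$. When $j<t<j+1$, the regular levels of $f_t$ with values in $(t-j,1)$ are isotopic to $C_j$. Those with values in $(0,t-j)$ are isotopic to $C_{j+1}$. This realizes $C_j$ and $C_{j+1}$ disjointly, in a way that is well defined up to isotopies of $\Sigma$ preserving $\Gamma$. They cut $\Sigma$ into two subsurfaces, each of Euler characteristic $-1$. Let $X_j$ be the one in which $f_t$ increases from $C_j$ to $C_{j+1}$, and let $X_j'$ be the other. Taking $t=\frac12$ shows that $(C_0,C_1)=(C,K)$, and that $X_0$ is the upper half of $\Sigma$.

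Let $Z_j=\Sigma|C_j$. The map $f_j$ lifts to a height function $Z_j\to[-\frac12,\frac12]$ with both saddles at height $0$. Let $B_j$ be the part of $\bd Z_j$ at height $-\frac12$. Choose a gradient-like vector field tangent to $\Gamma$, and let $\alpha_i\subset\Pi_i$ be the descending arc of $x_i$. These two arcs are disjoint and essential in $Z_j$, and they miss $\Gamma$. The surface $Z_j$ deformation retracts to $B_j\cup\alpha_1\cup\alpha_2$. Moving $t$ slightly below or above $j$ makes $x_1$ or $x_2$, respectively, the lower saddle. Hence, in $Z_j$,
\begin{equation}\label{equation:neighborhoods}
\begin{aligned}
&X'_{j-1}\text{ is a regular neighborhood of }B_j\cup\alpha_1,\text{ and}\\
&X_j\text{ is a regular neighborhood of }B_j\cup\alpha_2.
\end{aligned}
\end{equation}

\begin{Note}
In the language of translation surfaces, $df_t$ is a rel deformation of a closed one-form. Sequences of disjoint homologous multicurves like the $C_j$ appear in the complex of cycles of Bestvina, Bux and Margalit \cite{BBM}. We need no results from either theory.
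\end{Note}

\begin{Lemma}\label{Lemma:Remainder}
There are infinitely many $N>0$ for which $C_{-N}$ consists of $p$ parallel copies of a curve $D_1$ and $q$ parallel copies of a curve $D_2$, where $|D_i\cap E_k|=\delta_{ik}$ for $i,k\in\set{1,2}$.
\end{Lemma}
\begin{proof}
No component of $C_j$ lies in $\Pi_i$, since $f_j$ has no local extrema and has non-zero degree on each $E_k$. All intersections of $C_j$ with $\Gamma$ have the same sign. So $C_j\cap\Pi_i$ consists of $p$ arcs joining $E_1$ to $E_3$ and $q$ arcs joining $E_2$ to $E_3$. Outside the collar of $\Gamma$ these arcs do not depend on $j$. In each of the three annuli of the collar, increasing $j$ by one shifts the connecting arcs by one place, in a direction independent of $j$.

Regard $\Sigma$ as the double of $\Pi_1$, in such a way that the two arc systems correspond. Doubling gives one way of connecting the arcs, and the resulting multicurve has the required form. So does its image under any product of Dehn twists about the $E_k$. These twists shift the connecting arcs by arbitrary multiples of $p$, $q$ and $p+q$ places in the three annuli. Thus $C_j$ has the required form whenever $j$ satisfies three congruences, with moduli $p$, $q$ and $p+q$. The moduli are pairwise coprime, so the Chinese Remainder Theorem completes the proof.
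\end{proof}

Fix such an $N$ with $N>p+q$. Attach a handlebody $W$ to $V$ so that $D_1$ and $D_2$ bound disks in $W$. Then $(\Sigma;E_1,E_2;D_1,D_2)$ is the standard genus two Heegaard diagram, so $V\cup W=S^3$.

\subsection{Building the Fiber}

We use the following product theorem (see \cite[Chapter 10]{Hem}). Let $M$ be a compact, orientable, irreducible $3$-manifold, and let $R\subset\bd M$ be a compact subsurface with no closed components. If the inclusion of $R$ is a homotopy equivalence, then $(M,R)\cong(R\times I,R\times\set0)$. In this situation we say that $M$ is a \emph{product over} $R$.

For a co-oriented surface $G\subset W$, let $G^+$ and $G^-$ be the copies of $G$ in $W|G$ on its positive and negative sides.

\begin{Lemma}\label{Lemma:Induction}
For each $j\geq-N$ there is a properly embedded, co-oriented surface $G_j\subset W$, with no closed components, such that:
\begin{enumerate}
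\item $\bd G_j=C_j$ and $\chi(G_j)=p+q-N-j$;
\item $W|G_j$ is a product over $G_j^+\cup X_j$;
\item if $j>-N$, the arc $\alpha_1\subset Z_j$ is homotopic in $W|G_j$, fixing its endpoints, into $G_j^+$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $G_{-N}$ consist of $p+q$ disjoint disks. Parallel disks are co-oriented consistently, since $E_1$ or $E_2$ crosses all of them positively. The manifold $W|G_{-N}$ is a union of balls. Each ball between parallel disks contains one disk of $G_{-N}^+$. The remaining ball contains two, bounded by copies of $D_1$ and $D_2$.

The curves $C_{-N}$ cut $\Pi_2$ into rectangles and one octagon. The octagon has two sides in $B_{-N}$, one on a copy of $D_1$ and one on a copy of $D_2$. The essential arc $\alpha_2$ must join these sides. So by \eqref{equation:neighborhoods}, $G_{-N}^+\cup X_{-N}$ meets each ball in a single disk. This proves the base case.

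Now suppose that $G=G_{j-1}$ has been constructed. Write $W|G$ as $R\times[0,1]$, with $\bd R\times[0,1]$ collapsed to $C_j$, where
\[
R\times\set0=G^+\cup X_{j-1}\qquad\text{and}\qquad R\times\set1=G^-\cup X'_{j-1}.
\]
Let $G_j=R\times\set{\frac12}$, with positive side facing $R\times\set1$. Then (1) holds. So does (3), because $\alpha_1\subset X'_{j-1}$ by \eqref{equation:neighborhoods}.

The manifold $W|G_j$ is obtained by gluing $R\times[\frac12,1]$ to $R\times[0,\frac12]$ along $G$. Collapse the first piece to $R\times\set1$ and the second to $R\times\set0$. This is a deformation retraction of $W|G_j$ onto $G\cup Z_j$, and it carries $G_j^+$ homeomorphically onto $G\cup X'_{j-1}$. By \eqref{equation:neighborhoods}, up to homotopy equivalence $G\cup Z_j$ is obtained from $G\cup X'_{j-1}$ by attaching the single $1$-cell $\alpha_2$. Again by \eqref{equation:neighborhoods}, $G_j^+\cup X_j$ is obtained from $G_j^+$ by attaching the same $1$-cell. Hence the inclusion of $G_j^+\cup X_j$ in $W|G_j$ is a homotopy equivalence.

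Finally, $W|G_j$ is irreducible, because $W$ is irreducible and each component of $G_j$ meets $\bd W$. The product theorem gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition:Construction}]
Let $F=(P\times\set0)\cup G_0$. Then $\bd F=K$ and $\chi(F)=p+q-N-1\leq-2$. The complement of a bicollar of $F$ is $W|G_0$. By Lemma \ref{Lemma:Induction} this is a product over $G_0^+\cup X_0$, which is the upper copy of $F$. So $K$ is fibered with fiber $F$. The exterior of $K\cup\tau$ is homeomorphic to $W$, so $\tau$ is a tunnel.

We are now in the setting of Section \ref{section:analyzing}, with $F'=G_0$ and $Z=Z_0$. By Lemma \ref{Lemma:Induction}(3), $\alpha_1$ is a $+$--compressing arc. By Lemma \ref{Lemma:CompressingArcs} it is $\omega_+$ or a loop around $\omega_+$. It misses $\Gamma$, so in either case $\omega_+$ can be isotoped to miss $\Gamma$. By Lemma \ref{Lemma:Remainder}, $N$ can be arbitrarily large.
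\end{proof}

\subsection{The Examples}

For $k\geq1$, say that a component of $\Gamma(w_1,w_2;\theta)$ has \emph{type $k$} if its strands, in order, are as follows. First comes a strand on $\bd_1$ with displacement $2k$. Then $k+1$ strands on $\bd_3$ alternate with $k$ strands on $\bd_2$. Those on $\bd_2$ have displacement $2$, and those on $\bd_3$ have displacements $-1,-2,\dots,-2,-1$.

\begin{Lemma}\label{Lemma:TypeK}
A curve of type $k$ bounds a disk in $V$.
\end{Lemma}
\begin{proof}
Compute as in Section \ref{subsection:links}, with $\varepsilon=1$ and $\eta=-1$. Every syllable on $\bd_2$ has length $2-2=0$. On $\bd_1$ there is one syllable of length $2k-2$, and there are $k-1$ of length $-2$. So the curve is null-homotopic in $V$, and Dehn's Lemma applies.
\end{proof}

To find the components of $\Gamma(w_1,w_2;\theta)$, label the arcs in $P$ by $0,\dots,w_1+w_2-1$. We do this in order along $\bd_3$, against its orientation, starting with the copies of $e_1$. The labels then increase along $\bd_1$ and along $\bd_2$. Passing upwards through $\bd_1$ or $\bd_2$ adds $\theta$ to a label, cyclically within $\set{0,\dots,w_1-1}$ or $\set{w_1,\dots,w_1+w_2-1}$. Passing downwards through $\bd_3$ subtracts $\theta$ modulo $w_1+w_2$. The components correspond to the cycles of the composite permutation.

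Observe also that, up to isotopy,
\[
\Gamma(2w_1,2w_2;2\theta+1)=\Gamma(w_1,w_2;\theta)\sqcup\Gamma(w_1,w_2;\theta+1).
\]
The first part consists of the arcs with even labels in $P_-$ and odd labels in $P_+$.

\begin{Lemma}\label{Lemma:Examples}
The following multicurves satisfy the hypotheses of Proposition \ref{Proposition:Construction}.
\begin{enumerate}
\item $\Gamma_0=\Gamma(2,4;3)$. Its strands on $\bd_3$ include $(0,-1)$, $(1,-1)$ and $(1,1)$.
\item $\Gamma_k=\Gamma(4,4k+2;4k+3)$, for $k\geq1$. Its displacements include $2k$ and $2k+2$ on $\bd_1$, and $2$ and $4$ on $\bd_2$. Its strands on $\bd_3$ include $(0,-1)$, $(1,-1)$, $(1,0)$ and $(0,-2)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A curve of type $k$ meets $\bd_3$ in $k+1$ points. It has the strands $(1,0)$ and $(0,-1)$ on $\bd_3$, and also $(1,-1)$ if $k\geq2$.

(1) The permutation for $\Gamma(1,2;1)$ is $(0\;2)(1)$. The first cycle is a curve of type $1$. The second has both displacements zero, so it is $\bd M_2$, and it has the strand $(1,1)$. The multicurve $\Gamma(1,2;2)$ is a single curve of type $2$. So the hypotheses hold with $(p,q)=(1,2)$.

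(2) Consider first $\Gamma(2,2k+1;2k+1)$. On $\bd_1$ we have $0\mapsto1$ with displacement $2k$, and $1\mapsto0$ with displacement $2k+2$. On $\bd_2$ each label is fixed, with displacement $2$. On $\bd_3$ we have $i\mapsto i+2$ modulo $2k+3$. Here the displacement is $-1$ for $i\in\set{0,1,2k+1,2k+2}$, and $-2$ otherwise. The cycles are
\[
(0\;\,3\;\,5\,\cdots\,2k+1)\qquad\text{and}\qquad(1\;\,2\;\,4\,\cdots\,2k+2),
\]
and they are curves of types $k$ and $k+1$.

Now consider $\Gamma(2,2k+1;2k+2)$. On $\bd_1$ both labels are fixed. On $\bd_2$ the labels advance cyclically by one, and the strand $2k+2\mapsto2$ has displacement $4$. On $\bd_3$ we have $i\mapsto i+1$ modulo $2k+3$, and the strand $0\mapsto1$ is $(0,-2)$. There is a single cycle,
\[
(0\;\,1\;\,2\;\,4\,\cdots\,2k+2\;\;\,3\;\,5\,\cdots\,2k+1).
\]
So the hypotheses hold with $(p,q)=(k+1,k+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Main}(3)]
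Taking mirror images negates the twisting numbers, so it suffices to realize each pair up to sign.

A trefoil realizes $\pm(1,1)$, as we saw at the end of Section \ref{section:analyzing}. For the other knots, apply Proposition \ref{Proposition:Construction} with $K=\bd_3$. The strands of $\omega_+$ are $(\frac12,v_1)$ and $(\frac32,v_2)$, where $v_1=\frac{1+n_1}2$ and $v_2=\frac{3+n_2}2$. We compare them with the strands in Lemma \ref{Lemma:Examples}, using \eqref{equation:disjoint}. For both $\Gamma_0$ and $\Gamma_1$, the strands $(0,-1)$ and $(1,-1)$ force $v_1=-1$, so $n_1=-3$. For $\Gamma_0$, the strands $(1,1)$ and $(2,1)$ force $v_2=1$, so $n_2=-1$. For $\Gamma_1$, the strands $(1,0)$ and $(2,0)$ force $v_2=0$, so $n_2=-3$.

Next apply Proposition \ref{Proposition:Construction} to $\Gamma_k$, for $k\geq1$, with $K=\bd_1\cup\bd_2$. For $i=1,2$, a strand of $\Gamma_k$ on $\bd_i$ with displacement $d$ lifts to both $(-1,d-1)$ and $(1,d+1)$. Comparing these with $(0,n_i)$ gives $|n_i-d|\leq1$. Lemma \ref{Lemma:Examples} therefore gives $(n_1,n_2)=(2k+1,3)$.

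The pairs with $|n_2|=1$ are realized by Ishihara's examples \cite[Section 4]{BR}. The Whitehead link is fibered with tunnel number one, and both of its components are unknotted. So its twisting numbers are $\pm1$, by Proposition \ref{Proposition:Bound}(3). Its linking number is zero. Composing the monodromy with $m$ Dehn twists parallel to one component therefore amounts to $\pm1/m$ surgery on an unknot, which returns $S^3$. The exterior and the tunnel are unchanged. By Lemma \ref{Lemma:Basic}(4), $n_1$ takes every odd value as $m$ varies, while $n_2$ stays the same.
\end{proof}

\begin{Note}\label{Note:Genus}
The knots with twisting numbers $\pm(3,1)$ and $\pm(3,3)$, and the links with twisting numbers $\pm(2k+1,3)$, all come from Proposition \ref{Proposition:Construction}. So each of these pairs occurs with fibers of arbitrarily large genus.
\end{Note}

\section{An Application to Fractional Dehn Twists}\label{section:application}

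Buck, Ishihara, Rathbun and Shimokawa \cite[Theorem 1]{BIRS} proved that cutting a fiber along an arc gives a fiber exactly when the arc is clean and alternating, or has $\rho=1$ and is not alternating. Together with Theorem \ref{Theorem:Main} and Lemmas \ref{Lemma:Basic} and \ref{Lemma:HalfTwist}, this gives the following.

\begin{Corollary}
Let $\tau$ be a tunnel lying in the fiber $F$ of a non-trivial fibered knot in $S^3$. Then $\tau$ is alternating, and $F|\tau$ is a fiber surface if and only if $\tau$ is clean. If $\rho(\tau)=2$, then $|c(h)|=\frac12$.
\end{Corollary}

We turn to Gabai's conjecture. Kazez and Roberts \cite[Section 2]{KR} showed that if plumbing a positive Hopf band onto a two-component fibered link gives a knot with $c(h)=\frac12$, then the link has coefficient at least $1$ on both components. They gave examples in lens spaces, by plumbing onto an annulus whose monodromy is a high power of a Dehn twist. Our proof is modeled on those examples, with the links of Section \ref{section:constructing} in place of the annulus.

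\TheoremGabai*

\begin{proof}
Let $K=K_1\cup K_2$ be a fibered link in $S^3$ with fiber $F$, monodromy $h$, and a tunnel $\tau\subset F$ with twisting numbers $(7,3)$. Let $T_i$ be the Dehn twist parallel to $K_i$ that increases the twisting number there by $2$. The twists $T_1$ and $T_2$ have the same handedness. Write $h=T_1^3T_2h_0$, so that $\tau$ has twisting numbers $(1,1)$ with respect to $h_0$.

Plumb a Hopf band onto $F$ along $\tau$. The result is a fiber surface $\widehat F\subset S^3$, obtained from $F$ by attaching a band that joins $K_1$ to $K_2$. Its boundary $\widehat K$ is a knot. The monodromy is $\widehat h=T_\kappa h$, where $\kappa$ is the core of the Hopf band and $h$ is extended by the identity \cite{Sta}. We choose the Hopf band so that the Dehn twist $T_\kappa$ has the same handedness as the $T_i$. The union of $\widehat K$ with the cocore of the new band has a regular neighborhood isotopic to that of $K\cup\tau$. So $\widehat K$ has tunnel number one.

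Set $\varphi=T_\kappa T_1^3T_2$, so that $\widehat h=\varphi h_0$. The map $\varphi$ is supported in the union $S$ of $P$ and the band, which is a twice-punctured torus. Shrinking its boundary circles, identify $S$ with $\RR^2/(4\ZZ\times\ZZ)$, punctured at $(0,0)$ and $(3,0)$. The puncture $(0,0)$ represents $\widehat K$, and the cocore of the band is the line $x=0$. The curve $\kappa$ is horizontal. The curves parallel to $K_1$ and $K_2$ are the cores of the vertical annuli $0<x<3$ and $3<x<4$. After a reflection if necessary, $T_1^3T_2$ and $T_\kappa$ are represented by the shears
\[
(x,y)\mapsto(x,y-x)\qquad\text{and}\qquad(x,y)\mapsto(x+4y,y).
\]

The composite of the shears sends the vector $(2,1)$ to $(-2,-1)$. Let $\alpha$ be the straight arc from $(0,0)$ to $(4,2)$. It misses the other puncture, and $\varphi$ carries it to itself with its ends exchanged. Each shear fixes a line of directions at $(0,0)$, and turns the other directions through an angle less than $\pi$. Both turn in the same sense. So $\varphi$ turns each end of $\alpha$ through an angle of exactly $\pi$. Let $\ell_j$ be the lines associated to $\alpha$ in the universal cover of $\widehat F$. Twists of our chosen handedness move arcs in the positive direction along the boundary, so $\wt\varphi(\ell_j)=\ell_{j+1}$ for all $j$.

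The arc $\alpha$ misses the cocore of the band. It is therefore an arc in $P$ from $K_1$ to $K_2$, and so is freely isotopic in $F$ to $\tau$. Its twisting numbers with respect to $h_0$ are thus both positive. Hence, within each copy of the universal cover of $F$ that meets $\ell$, the map $\wt h_0$ moves the far end of the lift of $\alpha$ starting on $\ell$ to a strictly later boundary line. The universal cover of $\widehat F$ is a tree of such copies joined by bands, and each of its boundary lines meets a given copy in at most one segment. It follows that $\wt h_0(\ell_j)>\ell_j$ for all $j$.

Therefore $\wt\varphi\,\wt h_0(\ell_j)>\ell_{j+1}$ for all $j$. Lemma \ref{Lemma:HalfTwist} gives $|c(\widehat h)|\geq\frac12$, and equality holds because $\widehat K$ is a knot in $S^3$. So $\widehat K$ or its mirror image has coefficient $\frac12$. By Note \ref{Note:Genus}, the genus of $\widehat K$ can be arbitrarily large.
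\end{proof}

\end{document}
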